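# A short proof of the spectral theorem for definitizable products of selfadjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azizov, Denisov and Philipp proved that a definitizable product $AG$ of possibly unbounded, non-invertible selfadjoint operators has finitely many non-real spectral points, and has a spectral function with finitely many critical points. We give a short, self-contained proof of the full result. The main step is one estimate, obtained by writing a non-negative polynomial as $|Q|^2$. It yields a functional calculus, and it also removes every real zero of the definitizing polynomial that is not a critical point. The spectral projections are then indicator functions of $AG$.

## 1. The theorem and its earlier proofs

Let $A$ and $G$ be selfadjoint operators in a complex Hilbert space $\mathcal H$, whose inner product is linear in the first argument. Put $T=AG$ and $S=GA$, on their natural domains. We write $z\in\rho(T)$ if $T-z$ has a bounded, everywhere defined inverse.

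Assume throughout that the pair $(A,G)$ is *definitizable*. This means that $\rho(T)$ and $\rho(S)$ are non-empty, and that some real polynomial $p\ne0$, of degree $d$, satisfies
$$
(p(T)x,Gx)\ge0\qquad\text{for all }x\in\operatorname{dom}T^{\max\{1,d\}}. \tag{1}
$$
Fix any such $p$ and any $\mu\in\rho(T)\setminus\mathbb R$. We show in Section 2 that $\bar\mu\in\rho(T)$ and that
$$
[x,y]=(G_0x,y),\qquad G_0=G(T-\mu)^{-1}(T-\bar\mu)^{-1},
$$
is a bounded Hermitian form. It may be indefinite and degenerate.

An *approximate eigensequence* at $\lambda$ is a sequence of unit vectors $x_n\in\operatorname{dom}T$ with $(T-\lambda)x_n\to0$. We write $\lambda\in\sigma_\pm(T)$ if such sequences exist and each satisfies $\liminf(\pm[x_n,x_n])>0$. The set of *critical points* is
$$
s=\mathbb R\setminus\bigl(\rho(T)\cup\sigma_+(T)\cup\sigma_-(T)\bigr).
$$
Let $\mathfrak R_s$ be the family of bounded Borel sets $\Delta\subset\mathbb R$ whose boundary in $\mathbb R$ does not meet $s$.

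**Theorem** (Azizov–Denisov–Philipp [1, Theorems 4.4 and 4.6]).

**(a)** *The non-real spectrum of $T$ consists of finitely many poles of the resolvent. Each is a zero of $p$.*

**(b)** *If $\lambda\in\sigma(T)\cap\mathbb R$, $\lambda\ne0$ and $\pm p(\lambda)>0$, then $\lambda\in\sigma_\pm(T)$. In particular, $s$ is finite.*

**(c)** *$T$ has a spectral function on $\mathbb R$ with set of critical points $s$. That is, there are bounded projections $E(\Delta)$, $\Delta\in\mathfrak R_s$, such that:*

- (S1) $E(\Delta_1\cap\Delta_2)=E(\Delta_1)E(\Delta_2)$;
- (S2) $E(\Delta_1\cup\Delta_2)=E(\Delta_1)+E(\Delta_2)$ *if* $\Delta_1\cap\Delta_2=\varnothing$;
- (S3) $E(\Delta)$ *commutes with every bounded operator $B$ satisfying* $BT\subset TB$;
- (S4) $\sigma(T|E(\Delta)\mathcal H)\subset\overline{\sigma(T)\cap\Delta}$;
- (S5) $\sigma(T|(I-E(\Delta))\mathcal H)\subset\overline{\sigma(T)\setminus\Delta}$.

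### Previous work

When $G$ is bounded and boundedly invertible, this is Langer's theorem on definitizable operators in Krein spaces [8]. That case has several later proofs by functional calculus.

- Jonas [6] extends the rational calculus by means of a norm estimate. Georgescu, Gérard and Häfner [4] give a modern account.
- Kaltenbäck and Pruckner [7], building on Dritschel [3], write functions as $u+qg$, with $u$ rational, $q$ definitizing and $g$ bounded. They treat $qg$ by the spectral theorem in an auxiliary Hilbert space.

These results assume an invertible Gram operator. Here $\operatorname{ran}G_0\subset\operatorname{dom}A\cap\operatorname{ran}G$, so $G_0$ is in general not invertible. Moreover, the projections in [7] require $\partial\Delta$ to avoid all zeros of the definitizing function in the spectrum. Part (c) only requires it to avoid $s$.

For products, Denisov [2] treated bounded $A$ and $G$ with $A\ge0$ injective. The only proof of the general theorem that I know is the original one [1]. It uses the Lyubich–Matsaev theorem on maximal spectral subspaces [10] and the Langer–Markus–Matsaev theory of spectrum of definite type [9] to obtain local spectral functions, which it then glues together.

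### What is new

The contribution is the proof. Its new device is the error term in Lemma 3. Without that term, the lemma is an estimate of Jonas's type, and Lemma 2 makes it applicable when $G_0$ is not invertible. With that term, the same lemma divides out the non-critical real zeros, *before any projection has been constructed*. One functional calculus then gives the whole theorem.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Non-real spectrum | Spectral mapping theorem, Riesz projections, and a proof that their ranges are Krein spaces | Substitution in the calculus |
| Points of definite type | Resolvent growth, [9], [10], the spectral theorem, and uniqueness of local spectral functions | A second use of Lemma 3 |
| Sets containing critical points | A three-step gluing construction, with proofs of independence of choices | Substitution of an indicator function |

Besides elementary facts about resolvents, we use only the closed graph theorem, the Stone–Weierstrass theorem, the Riesz representation theorem and Hermite interpolation. We need no contour integrals, no Krein space theory and no spectral theorem. The references are cited only for credit.

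## 2. The basic inequality

Write $R=(T-\mu)^{-1}$. The first lemma is known [5]. We include a proof, whose first paragraph follows [11].

**Lemma 1.** *We have $\bar\mu\in\rho(T)$. The operator $T$ is densely defined, and $RA$ is bounded on $\operatorname{dom}A$.*

*Proof.* If $Sy=\mu y$, then $TAy=\mu Ay$, so $Ay=0$ and $y=0$. For $y\in\operatorname{dom}A$, the vector $v=GRAy-y$ satisfies $Av=\mu RAy$, and hence $(S-\mu)v=\mu y$. So $\operatorname{ran}(S-\mu)$ contains $\operatorname{dom}S$. It therefore contains $\operatorname{ran}(S-\nu)$ for every $\nu$, and this equals $\mathcal H$ when $\nu\in\rho(S)$. Thus $S-\mu$ is bijective.

Let $z^2=\mu$, and consider the closed operator $M=\begin{pmatrix}0&A\\G&0\end{pmatrix}$ on $\operatorname{dom}G\oplus\operatorname{dom}A$. The operator
$$(M-z)(M+z)=(M+z)(M-z)=(T-\mu)\oplus(S-\mu)$$
is bijective. Hence $\pm z\in\rho(M)$, and so $\pm\bar z\in\rho(M^*)$. Since $(M^*)^2=S\oplus T$, we get $\bar\mu\in\rho(S)\cap\rho(T)$.

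Finally, $(Tx,y)=(x,Sy)$ on the respective domains, so $R^*=(S-\bar\mu)^{-1}$. This operator is injective, so $\operatorname{dom}T=\operatorname{ran}R$ is dense. Also, $AR^*$ is bounded by the closed graph theorem, and $RA\subset(AR^*)^*$. ∎

**Rational functions.** Let $\mathcal R$ be the algebra of rational functions of $t$ with no poles on the Riemann sphere except possibly $\mu$ and $\bar\mu$. Put
$$r(t)=(t-\mu)^{-1},\qquad f^*(t)=\overline{f(\bar t)},\qquad \widehat{\mathbb R}=\mathbb R\cup\{\infty\},\qquad \|f\|_\infty=\sup_{\widehat{\mathbb R}}|f|.$$
The algebra $\mathcal R$ is generated by $1$, $r$ and $r^*$. The usual rational calculus $f\mapsto f(T)$ is a unital homomorphism from $\mathcal R$ to the bounded operators, with $r(T)=R$ and $r^*(T)=(T-\bar\mu)^{-1}$.

If $z\in\mathbb C$, and both $f$ and $k=(t-z)f$ belong to $\mathcal R$, then
$$
f(T)(T-z)\subset(T-z)f(T)=k(T). \tag{2}
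$$
Indeed, $f=r\cdot(k+(z-\mu)f)$. So $f(T)=RK=KR$ with $K=k(T)+(z-\mu)f(T)$, and (2) follows.

**The form.** The operator $G_0=G\,(rr^*)(T)$ is bounded by the closed graph theorem. For $x\in\operatorname{dom}T^2$ and $y\in\operatorname{dom}T$ we have
$$(GTx,y)=(AGx,Gy)=(Gx,Ty).$$
Consequently, for all $x,y\in\mathcal H$,
$$[x,y]=(G_0x,(T-\mu)Ry)=(GRx,Ry).$$
These two identities show that the form is Hermitian and that $[Tx,y]=[x,Ty]$ on $\operatorname{dom}T$. Hence $[Rx,y]=[x,r^*(T)y]$ for all $x,y$, and so
$$
[f(T)x,y]=[x,f^*(T)y]\qquad(f\in\mathcal R). \tag{3}
$$

Define two elements of $\mathcal R$ by
$$w=p\,(rr^*)^d,\qquad q_0=t\,p\,(rr^*)^{d+2}.$$
The next lemma is our only use of (1). It condenses the positivity argument of [1, Proposition 3.10 and Theorem 4.4].

**Lemma 2.** *There is $C>0$ such that $\|q_0(T)x\|^2\le C\,[w(T)x,x]$ for all $x\in\mathcal H$.*

*Proof.* Put $W=G_0w(T)$ and $y=R^{d+1}x$. By (3) and (1),
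$$(Wx,x)=[p(T)R^dx,R^dx]=(p(T)y,Gy)\ge0.$$
Thus $W\ge0$, and the Cauchy–Schwarz inequality gives $\|Wx\|^2\le\|W\|\,[w(T)x,x]$. Moreover, $W$ maps into $\operatorname{dom}A$, and
$$q_0(T)=r^*(T)\,R\,T\,(rr^*w)(T)=r^*(T)\,(RA)\,W.$$
Since $RA$ is bounded, the claim follows. ∎

## 3. One estimate, used twice

Call $f\in\mathcal R$ *admissible* if there is a constant $C_f$ such that
$$\|(fg)(T)\|\le C_f\|g\|_\infty\qquad\text{for all }g\in\mathcal R.$$

**Lemma 3.** *Let $f,v,k\in\mathcal R$, with $v=v^*$ and $k$ admissible. If*
$$
\|f(T)x\|^2\le[v(T)x,x]+\|k(T)x\|^2\qquad\text{for all }x\in\mathcal H, \tag{4}
$$
*then $f$ is admissible.*

*Proof.* We use the classical Fejér–Riesz factorization. Let $g\in\mathcal R$ with $\|g\|_\infty\le1$. For some $n$ we can write $1-g^*g=P\,(rr^*)^n$, where $P$ is a polynomial of degree at most $2n$ that is non-negative on $\mathbb R$. Pairing its roots gives $P=Q^*Q$ with $\deg Q\le n$. Then $h=Qr^n\in\mathcal R$ satisfies
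$$g^*g+h^*h=1,\qquad\|h\|_\infty\le1.$$
Apply (4) to $g(T)x$ and to $h(T)x$, and add. By (3), the two indefinite terms sum to $[v(T)x,x]$. Therefore
$$\|(fg)(T)x\|^2\le[v(T)x,x]+2C_k^2\|x\|^2\le\bigl(\|G_0v(T)\|+2C_k^2\bigr)\|x\|^2. \qquad ∎$$

**Proposition 4.** *There is an admissible function $q$, obtained by dividing $q_0$ by some of its real linear factors, all of whose real zeros lie in $s$.*

*Proof.* By Lemma 2 and Lemma 3 with $k=0$, the function $q_0$ is admissible. It has finitely many zeros. So it suffices to show that if $q$ is admissible and vanishes at $\alpha\in\mathbb R\setminus s$, then $f=q/(t-\alpha)$ is admissible.

We first restate $\alpha\notin s$ quantitatively (compare [12, Section 3]). There are $a\in\mathbb R$ and $b>0$ such that
$$
\|y\|^2\le a[y,y]+b^2\|(T-\alpha)y\|^2\qquad(y\in\operatorname{dom}T). \tag{5}
$$
If $\alpha\in\rho(T)$, take $a=0$. If $\alpha\in\sigma_\pm(T)$, then $a=\pm n$ and $b=n$ work for some $n\ge1$. Otherwise there would be unit vectors $y_n\in\operatorname{dom}T$ with
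$$\pm n[y_n,y_n]+n^2\|(T-\alpha)y_n\|^2<1.$$
Since the form is bounded, this gives $(T-\alpha)y_n\to0$. It also gives $\pm[y_n,y_n]<1/n$, contradicting $\alpha\in\sigma_\pm(T)$.

Now put $y=f(T)x$ in (5). By (2) and (3), the result is (4) with $v=af^*f$ and $k=bq$. So $f$ is admissible by Lemma 3. ∎

Fix this $q$, and let $Z$ be its finite set of zeros on the Riemann sphere. It consists of $\infty$, some points of $s$, and some non-real zeros of $p$. The points $\mu$ and $\bar\mu$ are poles of $q$, so they are not in $Z$.

## 4. The functional calculus

By the Stone–Weierstrass theorem, $\mathcal R$ is dense in $C(\widehat{\mathbb R})$. Since $q$ is admissible, the Riesz representation theorem gives unique complex Borel measures $m_{x,y}$ on $\widehat{\mathbb R}$ with
$$((qg)(T)x,y)=\int g\,dm_{x,y}\quad(g\in\mathcal R),\qquad\|m_{x,y}\|\le C_q\|x\|\|y\|.$$
By uniqueness, they are sesquilinear in $x,y$. For each bounded Borel function $g$ on $\widehat{\mathbb R}$, we can therefore define an operator $\Phi(g)$ by $(\Phi(g)x,y)=\int g\,dm_{x,y}$. It satisfies $\|\Phi(g)\|\le C_q\|g\|_\infty$.

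Let $g,h$ be bounded Borel functions, let $u\in\mathcal R$, and let $B$ be bounded with $BT\subset TB$. Then
$$
B\Phi(g)=\Phi(g)B,\qquad u(T)\Phi(g)=\Phi(g)u(T)=\Phi(ug),\qquad\Phi(h)\Phi(g)=\Phi(qhg). \tag{6}
$$
The first two statements are clear for $g\in\mathcal R$. They extend to all $g$, because each matrix element involved is the integral of $g$ against a measure, and measures that agree on $\mathcal R$ are equal. For $h\in\mathcal R$, the third statement is the second with $u=qh$. It extends to all $h$ for the same reason.

Let $\mathcal F$ be the algebra of functions $\varphi$ on $\widehat{\mathbb R}\cup V$ that are bounded and Borel on $\widehat{\mathbb R}$ and holomorphic on $V$. Here $V$ is an open neighbourhood of $Z$ in the sphere, depending on $\varphi$. We identify functions that agree on $\widehat{\mathbb R}$ and near $Z$. A bounded Borel function supported in a compact subset of $\mathbb R\setminus Z$ is regarded as an element of $\mathcal F$ that vanishes near $Z$. For $g\in\mathcal F$, we write $\Phi(g)$ for $\Phi(g|_{\widehat{\mathbb R}})$.

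The decomposition in the next lemma is the one used in [7].

**Lemma 5.** *Every $\varphi\in\mathcal F$ can be written as $u+qg$ with $u\in\mathcal R$ and $g\in\mathcal F$. The formula*
$$\varphi(T)=u(T)+\Phi(g)$$
*defines a homomorphism on $\mathcal F$ that extends the rational calculus. Its values commute with every bounded $B$ satisfying $BT\subset TB$, and (2) holds for $f,k\in\mathcal F$.*

*Proof.* By Hermite interpolation in the coordinate $r$, there is a polynomial $u$ in $r$ such that $\varphi-u$ vanishes at each point of $Z$ to at least the order of $q$. Then $g=(\varphi-u)/q\in\mathcal F$.

If $u+qg=0$, then $g=-u/q$ is rational and has no pole in $Z$. Hence $g\in\mathcal R$ and $\Phi(g)=(qg)(T)=-u(T)$. So $\varphi(T)$ is well defined and linear in $\varphi$. Multiplicativity follows from (6) and
$$(u+qg)(v+qh)=uv+q\,(uh+vg+qgh).$$
Commutation with $B$ also follows from (6). The proof of (2) is unchanged. ∎

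**Lemma 6.** *If a bounded Borel function $g$ vanishes outside $\rho(T)\cap\mathbb R$, then $\Phi(g)=0$.*

*Proof.* Let $\alpha\in\rho(T)\cap\mathbb R$, and choose $\varepsilon>0$ with $\theta=\varepsilon\|(T-\alpha)^{-1}\|<1$. The interval $J=[\alpha-\varepsilon,\alpha+\varepsilon]$ lies in $\rho(T)$, so it misses $Z$. If $g$ vanishes outside $J$, then $\Phi(g)=(qg)(T)$, and (2) gives
$$\|\Phi(g)\|=\bigl\|(T-\alpha)^{-n}\,\Phi\bigl((t-\alpha)^ng\bigr)\bigr\|\le C_q\,\theta^n\|g\|_\infty\longrightarrow0.$$
Thus $|m_{x,y}|(J)=0$ for all $x,y$. Countably many such intervals cover $\rho(T)\cap\mathbb R$. ∎

## 5. Proof of the theorem

Let $e\in\mathcal F$ be an idempotent. Then $e(T)$ is a bounded projection commuting with $R$, so $T$ is the direct sum of its restrictions to the range and the kernel of $e(T)$. For $z\in\mathbb C$ we have the following rule:
$$
\text{if }z\notin\mathbb R\cup Z,\text{ or if }e\text{ vanishes near }z,\text{ then }z\in\rho(T|e(T)\mathcal H). \tag{7}
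$$
Indeed, in either case $e=(t-z)\varphi$ for some $\varphi\in\mathcal F$. The operator $\varphi(T)$ commutes with $e(T)$, and by (2) it inverts $T-z$ on $e(T)\mathcal H$.

**Proof of (a).** Taking $e=1$ in (7) gives $\sigma(T)\subset\mathbb R\cup Z$. So every non-real spectral point $\lambda$ is a zero of $p$.

Let $n$ be the order of $\lambda$ as a zero of $q$. Let $e$ equal $1$ near $\lambda$, and $0$ on $\widehat{\mathbb R}$ and near the other points of $Z$. Then $(t-\lambda)^ne=qg$, where $g\in\mathcal F$ vanishes on $\widehat{\mathbb R}$. By (2), $T-\lambda$ is bounded on $e(T)\mathcal H$ and
$$(T-\lambda)^ne(T)=\Phi(g)=0.$$
By (7), applied to $1-e$, the operator $T-\lambda$ is boundedly invertible on $\ker e(T)$. Hence $\lambda$ is a pole of the resolvent, of order at most $n$.

**Proof of (b).** By (a), every real spectral point $\lambda$ is a boundary point of $\sigma(T)$, so there are approximate eigensequences at $\lambda$. Let $(x_n)$ be any one of them. For $f\in\mathcal R$, applying (2) to $(f-f(\lambda))/(t-\lambda)$ gives $f(T)x_n-f(\lambda)x_n\to0$. Lemma 2 therefore yields
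$$|q_0(\lambda)|^2\le C\liminf_{n\to\infty}\bigl(w(\lambda)[x_n,x_n]\bigr).$$
If $\lambda p(\lambda)\ne0$, the left side is positive, and $w(\lambda)$ has the sign of $p(\lambda)$. This proves (b).

**Proof of (c).** Let $\Delta\in\mathfrak R_s$. The set $\Delta$ is bounded, and by Proposition 4 its boundary contains no zero of $q$. Its indicator function therefore extends to an idempotent $e_\Delta\in\mathcal F$ that equals $1$ near $Z\cap\Delta$ and $0$ near $Z\setminus\Delta$. Define
$$E(\Delta)=e_\Delta(T).$$
Properties (S1)–(S3) are immediate from Lemma 5.

We prove (S4) and (S5) together. Let $(\Gamma,e)$ be either $(\Delta,e_\Delta)$ or $(\mathbb C\setminus\Delta,\,1-e_\Delta)$, and let $z\in\mathbb C\setminus\overline{\sigma(T)\cap\Gamma}$. We must show that $z\in\rho(T|e(T)\mathcal H)$. This is clear if $z\in\rho(T)$. Otherwise $z\notin\Gamma$ and $z\in\mathbb R\cup Z$, which leaves two cases.

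- If $z\in Z$, then $e$ vanishes near $z$, and (7) applies.
- If $z\in\mathbb R\setminus Z$, choose $J=[z-\varepsilon,z+\varepsilon]$, with $\varepsilon>0$, disjoint from $Z$ and from $\sigma(T)\cap\Gamma$. The function $e1_J$ vanishes outside $J\cap\Gamma\subset\rho(T)$. By Lemma 6, $(e1_J)(T)=\Phi(e1_J/q)=0$. So the idempotent $e(1-1_J)$ defines the same projection as $e$. It vanishes near $z$, and (7) applies again.

The theorem is proved. ∎
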